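\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz,fullpage}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\EH}{\mathcal{EH}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bk}{\bar\kappa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BV}[1]{\foreach \p in {#1} \filldraw \p circle (1.1mm);}
\newcommand{\WV}[1]{\foreach \p in {#1} \filldraw[fill=white] \p circle (1.1mm);}

\title{The Extended Haagerup fusion categories by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

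\begin{abstract}
Grossman, Morrison, Penneys, Peters, and Snyder proved that the Morita equivalence class of the Extended Haagerup fusion categories has exactly four members, with a unique Morita equivalence between each pair. Both halves of their proof rest on computer calculations. Starting from the Extended Haagerup planar algebra, we give a short proof that can be checked by hand. The module categories are bounded by counting walks on trees. The category $\EH_4$ exists because the generator of the planar algebra has rotational eigenvalue $-1$, and $\EH_3$ is then forced by a Frobenius--Schur indicator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\EH_1$ and $\EH_2$ be the dual and principal even parts of the Extended Haagerup subfactor \cite{BMPS}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{GMPPS}.

\begin{thm}[\cite{GMPPS}]\label{thm:Main}
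Up to tensor equivalence, the Morita equivalence class of $\EH_1$ and $\EH_2$ consists of exactly four fusion categories $\EH_1,\EH_2,\EH_3,\EH_4$. Any two of them, distinct or not, are related by exactly one Morita equivalence.
\end{thm}

The proof in \cite{GMPPS} is the only one we know of. Its upper bound comes from a computer enumeration of fusion modules, fusion bimodules and their compositions, in the manner of \cite{GS16}. Its existence half first develops an embedding theorem for module categories. It then finds by computer two elements of graph planar algebras, with coefficients in number fields of degree $12$, which satisfy the Extended Haagerup relations. An appendix constructs $\EH_3$ a second way, by a machine calculation in a space of dimension about $5\times10^7$.

We use none of these ingredients. Our inputs are general facts about module categories and the description of the planar algebra in \cite{BMPS}. The construction in \cite{BMPS} is computer assisted, but it is already presupposed by the statement of Theorem \ref{thm:Main}. We do not reprove the embedding theorem of \cite{GMPPS} or compute the complete fusion tables found there.

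Our proof also has an upper bound and a construction.

\begin{thm}\label{thm:Graphs}
The fusion graph of an indecomposable module category over $\EH_2$ is one of the following.
\[
\Gamma_1=\begin{tikzpicture}[baseline=-1mm,scale=.52,font=\scriptsize]
\draw (0,0)--(7,0)--(8,.6)--(9,1.1) (8,.6)--(9,.1) (7,0)--(8,-.6);
\BV{(0,0),(2,0),(4,0),(6,0),(8,.6),(8,-.6)}
\WV{(1,0),(3,0),(5,0),(7,0),(9,1.1),(9,.1)}
\node[above] at (0,0) {$1$}; \node[above] at (8,.6) {$P'$}; \node[below] at (8,-.6) {$Q'$};
\end{tikzpicture}
\qquad
\Gamma_2=\begin{tikzpicture}[baseline=-1mm,scale=.52,font=\scriptsize]
\draw (0,0)--(7,0)--(8,.6)--(10,.6) (7,0)--(8,-.6)--(10,-.6);
\WV{(0,0),(2,0),(4,0),(6,0),(8,.6),(8,-.6),(10,.6),(10,-.6)}
\BV{(1,0),(3,0),(5,0),(7,0),(9,.6),(9,-.6)}
\node[above] at (0,0) {$1$}; \node[above] at (8,.6) {$P$}; \node[below] at (8,-.6) {$Q$};
\node[above] at (10,.6) {$B$}; \node[below] at (10,-.6) {$A$};
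\end{tikzpicture}
\]
\[
\Gamma_3=\begin{tikzpicture}[baseline=-1mm,scale=.65,font=\scriptsize]
\draw (0,0)--(5,0)--(7,1) (5,0)--(7,-1) (2,0)--(2,-1);
\WV{(0,0),(2,0),(4,0),(6,.5),(6,-.5)}
\BV{(1,0),(3,0),(5,0),(2,-1),(7,1),(7,-1)}
\node[above] at (0,0) {$\xi$}; \node[above] at (2,0) {$\xi'$};
\end{tikzpicture}
\qquad
\Gamma_4=\begin{tikzpicture}[baseline=-1mm,scale=.65,font=\scriptsize]
\draw (0,.5)--(1,0)--(6,0)--(7,.5) (0,-.5)--(1,0) (6,0)--(7,-.5) (4,0)--(4,-1);
\WV{(0,.5),(0,-.5),(2,0),(4,0),(6,0)}
\BV{(1,0),(3,0),(5,0),(4,-1),(7,.5),(7,-.5)}
\node[left] at (0,.5) {$u$}; \node[left] at (0,-.5) {$u'$};
\node[above] at (2,0) {$u_1$}; \node[above] at (4,0) {$u_2$}; \node[above] at (6,0) {$u_3$};
\node[right] at (7,.5) {$w$}; \node[right] at (7,-.5) {$w'$};
\end{tikzpicture}
\]
\end{thm}

\begin{thm}\label{thm:Modules}
Each $\Gamma_k$ is the fusion graph of exactly one module category over $\EH_2$, up to equivalence.
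\end{thm}

For $\Gamma_4$, we categorify the pair of leaves $u,u'$. This gives a large module category, in which one small object can be written down from the principal graph. The work is to show that this object does not generate a free module. That reduces to one scalar equation, which holds because the rotational eigenvalue is $-1$.

For $\Gamma_3$, we find an object $G\in\EH_4$ with the same dimension as the fourth Jones--Wenzl projection. It then has the same Frobenius--Schur indicators. These leave so little room in $\End(G\otimes G)$ that $1\oplus G$ must be an algebra.

The graphs $\Gamma_3,\Gamma_4$ and the algebras that we construct were found in \cite{GMPPS}. Several of our tools also have precedents.
\begin{itemize}
\item The weights in Lemma \ref{lem:trace} are the reciprocals of Ostrik's formal codegrees \cite{O09}. Their values, and our names for the characters, come from work on the center \cite{MW,GM}, although we derive what we need directly.
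\item The forks of Section \ref{sec:EH4} are a kind of biunitary connection. They can be regarded as modules over an equatorial Podle\'s sphere \cite{P}; compare \cite{EO,DY}.
\item The $I=H$ criterion for algebras comes from \cite{GI}, and is used in the first appendix of \cite{GMPPS}. Deducing it from the action of rotation on a small space is an idea of \cite[\S3.2]{GS16}.
\item The argument that $\EH_1$ has no automorphisms follows \cite{GS12,GMPPS}.
\end{itemize}

Section \ref{sec:facts} collects the input and computes the characters of the fusion ring. Section \ref{sec:comb} proves Theorem \ref{thm:Graphs}. Sections \ref{sec:EH4} and \ref{sec:EH3} treat $\Gamma_4$ and $\Gamma_3$, completing Theorem \ref{thm:Modules}. Section \ref{sec:BP} deduces Theorem \ref{thm:Main}.

Throughout, we write tensor products by juxtaposition, direct sums with $+$, and $\langle x,y\rangle$ for $\dim\Hom(x,y)$.

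\section{Facts about the Extended Haagerup fusion categories}\label{sec:facts}

\subsection{The planar algebra}

Let $\delta=[2]\approx2.0922$, where $\delta^2$ is the largest root of $m(x)=x^3-8x^2+17x-5$. Let $f_n$ denote the $n$-strand Jones--Wenzl projection, of either shading.

\begin{fact}[\cite{BMPS}]\label{fact:EH}
The projections of the Extended Haagerup planar algebra form a unitary multifusion category $(\EH_{ij})_{i,j=1}^2$, with $\EH_{ii}=\EH_i$, generated by a strand $\kappa\in\EH_{21}$ of dimension $\delta$. Its principal graphs are $\Gamma_2$ and $\Gamma_1$, and it has the following properties.
\begin{enumerate}
\item The simple objects of $\EH_1$ are $1,f_2,f_4,f_6,P',Q'$, with $f_8=P'+Q'$. Those of $\EH_2$ are $1,f_2,f_4,f_6,P,Q,A,B$, with $f_8=P+Q$. All are self-dual except that $\bar A=B$. The simple objects of $\EH_{21}$ are $\kappa,f_3,f_5,f_7,A\kappa,B\kappa$.
\item We have
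\begin{align*}
Af_2&=P, & AB&=1+P, & P\kappa&=f_7+A\kappa, & f_2P&=B+f_6+P+Q,\\
Bf_2&=Q, & BA&=1+Q, & Q\kappa&=f_7+B\kappa, & f_2Q&=A+f_6+P+Q.
\end{align*}
\item The planar algebra is generated by the $8$-box $S=P-Q$. Every cap kills $S$, and rotation by two strands sends $S$ to $-S$.
\end{enumerate}
\end{fact}

All even dimensions are polynomials in $d=\dim A\approx3.6511$, which satisfies $d^3=4d^2-d-1$. This cubic has discriminant $13^2$, so $\bbZ[d]$ is the ring of integers of $\bbQ(d)=\bbQ(\delta^2)$. We have
\begin{gather*}
r:=[3]=d^2-3d+1,\qquad [5]=(d-1)^2,\qquad [7]=d^2,\qquad [8]=\delta(d^2-d-1),\\
\dim P=\dim Q=d^2-1,\qquad \dim P'=d^2+d-1,\qquad \dim Q'=d^2-d-1.
\end{gather*}
The global dimension of $\EH_2$ is $D=50d^2-25d-5$.

\subsection{Module categories}

Module categories are semisimple, indecomposable, and acted on from the left. We use the following general results.

\begin{fact}[\cite{O03}, {\cite[Ch.~7]{EGNO}}, \cite{ENO}]\label{fact:Morita}
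Every module category over a fusion category is the category of modules over a connected separable algebra. The Morita equivalent fusion categories are the duals of the module categories. Morita equivalences form a groupoid, and two of them with the same underlying left module category differ by a tensor equivalence of the categories acting on the right.
\end{fact}

\begin{fact}[{\cite[Thm.~3.2]{CGGH}}, see also \cite{GYZ}]\label{fact:unitary}
For a connected algebra $X$ in a unitary fusion category, the following are equivalent: $X$ is separable; the pairing $XX\to X\to1$ is nondegenerate; $X$ is isomorphic to a Q-system.
\end{fact}

Thus, given finitely many module categories over $\EH_2$, we may represent them by Q-systems and take bimodules. This enlarges $(\EH_{ij})$ to a unitary spherical multifusion category with one new index $k$ for each module category. The module category itself is $\EH_{2k}$, and its dual is $\EH_k=\EH_{kk}$. The internal Hom from $y$ to $x$ is $x\bar y$. In each $\EH_{kl}$ the squares of the dimensions of the simple objects sum to $D$.

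The \emph{fusion graph} of the index $k$ has the simple objects of $\EH_{1k}$ as black vertices and those of $\EH_{2k}$ as white vertices, with $\langle\kappa x,y\rangle$ edges between $x$ and $y$. It is connected, has norm $\delta$, and has Frobenius--Perron eigenvector $\dim$.

\subsection{Characters}

Let $R=\bigoplus R_{kl}$ be the complexified Grothendieck ring of such a multifusion category. It is a finite dimensional C$^*$-algebra, and $x\mapsto\langle x,1\rangle$ is a faithful positive trace. For an irreducible representation $Z$ of $R$, let $n_k(Z)$ be the rank of the unit $1_k$ in $Z$.

Expanding determinants at the vertex $f_7$, one finds that $\bk\kappa$ acts on the black vertices of $\Gamma_1$ and $\Gamma_2$ with characteristic polynomials
\[
m(x)(x-2)(x-1)x\qquad\text{and}\qquad m(x)(x-2)^2(x-1).
\]
The first has distinct roots. So exactly six representations have $n_1\neq0$, and they all have $n_1=1$. Call them $\omega_0,\omega_1,\omega_2,\alpha_1,\alpha_2,\alpha_3$, where $\bk\kappa$ acts by $\delta^2$, its two conjugates, $2$, $1$, and $0$ respectively. The second polynomial gives $n_2=1,1,1,2,1,0$. These squares sum to the rank $8$ of $\EH_2$, so no other representation has $n_2\ne0$.

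\begin{nota}
The \emph{type} of an index $k$ is $(a,b,c)=(n_k(\alpha_1),n_k(\alpha_2),n_k(\alpha_3))$. Let $\chi$ be the character of $\alpha_1\oplus\alpha_2\oplus\alpha_3$. Let $\tau\colon\bbQ(d)\to\bbQ$ be the linear map with $\tau(1)=2$ and $\tau(d)=\tau(d^2)=1$.
\end{nota}

\begin{lem}\label{lem:trace}
Let $k$ be an index of type $(a,b,c)$.
\begin{enumerate}
\item Its fusion graph has $3+a+b+c$ black vertices and $3+2a+b$ white vertices. On the black ones, $\bk\kappa$ has characteristic polynomial $m(x)(x-2)^a(x-1)^bx^c$.
\item For $x\in\EH_k$ we have $\dim x\in\bbZ[d]$, and the $\omega_i(x)$ are the conjugates of $\dim x$.
\item We have $a+b+c\le3$. If equality holds, then no further representation has $n_k\neq0$, and
\begin{equation}\label{eq:trace}
5\langle x,1\rangle=\tau(\dim x)+\chi(x)\qquad\text{for all }x\in R_{kk}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The assignment sending $x\in\EH_{ij}$ to $\dim x$ times the $ij$-th matrix unit is a representation, namely $\omega_0$. The $\omega_i$ are its Galois conjugates, so $n_k(\omega_i)=1$. Since $\omega_0$ is determined by $\delta^2$, its character takes values in $\bbQ(d)$. This gives (2), and (1) follows because $Z$ contributes $n_i(Z)n_k(Z)$ dimensions to $R_{ik}$.

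For (3), the space $R_{11}$ is spanned by $f_0,f_2,\dots,f_{10}$, and the Chebyshev recursion gives
\[
\begin{array}{c|cccccc}
x&f_0&f_2&f_4&f_6&f_8&f_{10}\\\hline
\dim x&1&r&(d-1)^2&d^2&2d^2-2&3d^2+2d-2\\
\tau(\dim x)&2&0&1&1&-2&1\\
\chi(x)&3&0&-1&-1&2&-1
\end{array}
\]
So \eqref{eq:trace} holds for $k=1$. The trace $5\langle\,\cdot\,,1\rangle$ is a positive combination of the irreducible characters of $R$, and this computation determines the coefficients of our six. Hence for any $k$, \eqref{eq:trace} holds after adding positive multiples of the remaining characters. Now take $x=1_k$, for which the right side of \eqref{eq:trace} is $2+a+b+c$.
\end{proof}

\section{Combinatorics of potential module categories}\label{sec:comb}

\subsection{Fusion graphs}

We first recall how to test whether a graph has norm $\delta$. The \emph{ratio} of an oriented edge $x\to y$ is $\dim y/\dim x$. The ratios of the edges leaving a vertex sum to $\delta$. An \emph{arm} is a path which ends at a leaf and has only bivalent vertices in its interior. By induction, an edge which begins a non-backtracking path of length $p$ has ratio at least $\gamma_p=[p]/[p+1]$, with equality if the path is an arm. The sequence $\gamma_p$ is increasing, strictly concave, and less than $0.74$:
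\[
\gamma_1,\dots,\gamma_7\approx0.4780,\ 0.6195,\ 0.6790,\ 0.7076,\ 0.7223,\ 0.7300,\ 0.7341.
\]

\begin{lem}\label{lem:tree}
A fusion graph is a tree with valences at most $3$, and its type has $a+b+c=3$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:trace} there are $6+3a+2b+c$ vertices. The squares of the edge multiplicities sum to $\tr(\bk\kappa)=8+2a+b$. So a tree has $a+b+c=3$, and any other graph has $a+b+c\le2$.

In the second case there are at most five black vertices, so there is a cycle of length $\ell\le10$; a double edge counts as a cycle. Call a vertex of the cycle special if it meets an edge outside the cycle. There is such a vertex because $\delta>2$. Let $x$ be one of least dimension, and write $\delta=2\cosh\theta$. Suppose that the next special vertex in some direction is $j$ steps from $x$. Solving the eigenvector equation along this arc shows that its first edge has ratio at least
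\[
y_j=\cosh\bigl((j/2-1)\theta\bigr)/\cosh(j\theta/2),
\]
which decreases with $j$. If there are two special vertices, then
\[
\delta\ge y_5+y_{10}+\gamma_1\approx0.8500+0.7675+0.4780>2.095,
\]
which is false. So $x$ is the only special vertex, and the edges leaving the cycle at $x$ have total ratio exactly $\delta-2y_\ell$. For $\ell=2,4,6,8,10$ this is about $0.180$, $0.332$, $0.442$, $0.514$, $0.557$. But that total is either $\gamma_1$ or at least $\gamma_2$, a contradiction.

So the graph is a tree, with at least nine vertices. Valence five or more is impossible as $5\gamma_1>\delta$. At a vertex of valence four, the ratios would then sum to at least $\min(2\gamma_1+2\gamma_2,\,3\gamma_1+\gamma_3)>\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Graphs}]
Let $\pi_j$ be the number of paths with $j$ edges, and let $t$ be the number of trivalent vertices, so that there are $t+2$ leaves. The first three power sums of the roots of $m$ are $8,30,119$. Counting closed walks of lengths $2,4,6$ based at black vertices gives
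\[
\pi_1=8+2a+b,\qquad \pi_1+2\pi_2=30+4a+b,\qquad \pi_1+6\pi_2+3\pi_3+6t=119+8a+b.
\]
Let $p$ be the number of arms of length one at trivalent vertices, and $e$ the number of edges joining two trivalent vertices. Then $\pi_2=\pi_1+t-1$. Summing $(\deg x-1)(\deg y-1)$ over the edges gives $\pi_3=\pi_1+2t-2+e-p$. Therefore
\[
t=1+c,\qquad p-e=1-b+2c,\qquad \#\{\text{vertices}\}=15-b-2c.
\]
Since $p\le t+2$, we have $c\le2$.

If a trivalent vertex has arms of lengths $i$ and $j$, then its third edge has ratio $h_{ij}=\delta-\gamma_i-\gamma_j$. Continuing through a bivalent vertex replaces a ratio $s$ by $g(s)=\delta-1/s$. The orbits of $h_{11},h_{12},h_{13}$ under $g$ are increasing and begin
\[
1.136,\,1.212,\,1.267,\,1.303,\,1.325;\qquad 0.995,\,1.087,\,1.172,\,1.239,\,1.285;\qquad 0.935,\,1.023,\,1.115.
\]

\emph{Case $c=0$.} There are three arms, and $p=1-b$. If $b=0$, their ratios sum to less than $\gamma_1+1.48<\delta$. So $b=1$, and the arms have lengths at least $2$ and total length $13$. If one has length $2$, the sum is at most $\gamma_2+\gamma_5+\gamma_6<\delta$. Otherwise, by concavity, it is at least $2\gamma_3+\gamma_7=\delta$, with equality only for $\Gamma_2$.

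\emph{Case $c=1$.} There are two trivalent vertices, at distance $\ell$, with arms $(i,j)$ and $(i',j')$. We have $\ell+i+j+i'+j'=12-b$. The number of arms of length one is $4-b$ if $\ell=1$, and $3-b$ otherwise. We need $g^{\ell-1}(h_{ij})h_{i'j'}=1$. Here are all the candidates $(i,j;i',j')$, with the value of this product.
\[
\begin{array}{c|c|llll}
b&\ell&\\\hline
0&2,\dots,7&\multicolumn{4}{l}{(1,1;1,9-\ell):\text{ more than }1.06}\\
1&1&(1,1;1,7):\mathbf 1\\
1&2&(1,1;2,5):0.91&(1,1;3,4):0.86&(1,2;1,5):0.97&(1,3;1,4):0.93\\
1&3&(1,1;2,4):0.97&(1,1;3,3):0.93&(1,2;1,4):1.06&(1,3;1,3):1.04\\
1&4&(1,1;2,3):1.03&(1,2;1,3):1.16\\
1&5&(1,1;2,2):1.13&(1,2;1,2):1.28\\
2&1&(1,1;2,5):0.85&(1,1;3,4):0.80&(1,2;1,5):0.89&(1,3;1,4):0.85\\
2&2&(1,3;2,2):0.87&(1,2;2,3):0.86\\
2&3&(1,2;2,2):\mathbf 1
\end{array}
\]
The two survivors are $\Gamma_1$ and $\Gamma_3$.

\emph{Case $c=2$.} There are five leaves and $3-b$ bivalent vertices, and $p-e=5-b$. If $b=0$, then $(p,e)=(5,0)$ and we get $\Gamma_4$. If $b=1$, then $(p,e)=(5,1)$, because $(4,0)$ would need three bivalent vertices. The ratios at the middle trivalent vertex then sum to $\gamma_1+1/h_{11}+1/g^2(h_{11})\approx2.147\ne\delta$.

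The requirement of six black vertices fixes the coloring, except for $\Gamma_1$. If the end of its long arm were white, that vertex would have dimension $1$. The module category would then be $\EH_2$ itself, whose graph is $\Gamma_2$.
\end{proof}

The types of $\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_4$ are $(1,1,1)$, $(2,1,0)$, $(0,2,1)$, $(1,0,2)$. A vertex $x$ of dimension $1$ has $x\bar x=1$, so $\Gamma_1$ and $\Gamma_2$ are realized only by $\EH_{21}$ and $\EH_{22}$. This proves Theorem \ref{thm:Modules} for $k=1,2$.

\subsection{Dimensions}

Normalize the Frobenius--Perron vectors so that the squares on each color sum to $D$. The white vertices of $\Gamma_3$, and the vertices $u,u',u_1,u_2,u_3$ of $\Gamma_4$, then have dimensions
\begin{equation}\label{eq:dims}
\begin{aligned}
&(1,\ r,\ d,\ d-1,\ d-1)\dim\xi, &&\text{where }(\dim\xi)^2=d^2+1,\\
&(1,\ 1,\ r-1,\ d,\ d-1)\dim u, &&\text{where }(\dim u)^2=2d^2-2d+1.
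\end{aligned}
\end{equation}
Also $(\dim w)^2=(\dim w')^2=3d^2-2d$. The squared dimensions of the white vertices are approximately
\begin{equation}\label{eq:white}
\begin{aligned}
\Gamma_1&:\ 4.4,\ 24.7,\ 58.4,\ 94.7,\ 329.7; &\qquad \Gamma_2&:\ 1,\ 11.4,\ 13.3,\ 49.4,\ 152.0,\ 177.7;\\
\Gamma_3&:\ 14.3,\ 100.7,\ 163.4,\ 191.0; & \Gamma_4&:\ 20.4,\ 115.0,\ 143.1,\ 271.4.
\end{aligned}
\end{equation}

Since $\tau(d^3)=1$ and $\tau(d^4)=2$, the elements $d$, $d-1$, $d^2-d$ form a $\bbZ$-basis of $\bbZ[d]$ which is orthonormal for the form $\tau(st)$. We write elements of $\bbZ[d]$ as triples $t=(t_1,t_2,t_3)$ in this basis. Then $\tau(t)=t_1-t_2$ and $\tau(t^2)=t_1^2+t_2^2+t_3^2$.

\begin{lem}\label{lem:bound}
Every simple $x\in\EH_{kl}$ has $\tau((\dim x)^2)\le5$. If $k=l$, then $\tau((\dim x)^2)\le4$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tree} we may apply \eqref{eq:trace} to $x\bar x$, and $\chi(x\bar x)\ge0$. Suppose that $k=l$ and $\tau((\dim x)^2)=5$. Then $x\ne1$, and $x$ acts by zero in each $\alpha_j$. So \eqref{eq:trace} for $x$ gives $\tau(\dim x)=0$. But $2t_1^2+t_3^2=5$ has no integer solution.
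\end{proof}

\section{Forks and the construction of $\EH_4$}\label{sec:EH4}

\subsection{The module category of forks}

\begin{defn}
A \emph{fork} is a triple $Y=(Y_0,Y_1,v)$, where $Y_0,Y_1\in\EH_2$ and $v\colon Y_0\kappa\to Y_1\kappa$ is a unitary whose partial trace over $\kappa$, a morphism $Y_0\to Y_1$, is zero. A morphism of forks is a pair of morphisms in $\EH_2$ intertwining the unitaries.
\end{defn}

Forks form a C$^*$-category with finite dimensional Hom spaces, direct sums, and subobjects. It is therefore semisimple. The category $\EH_2$ acts by tensoring on the left. A subfork is a pair of subobjects $N_i\subset Y_i$ with $v(N_0\kappa)=N_1\kappa$. Exchanging $Y_0$ with $Y_1$ and $v$ with $v^*$ gives another fork.

Here is our basic example. Put
\[
U_0=1+f_4+P,\qquad U_1=f_2+f_6+A.
\]
Both $U_0\kappa$ and $U_1\kappa$ equal $\kappa+f_3+f_5+f_7+A\kappa$. Any unitary between them defines a fork $U$, because $\Hom(U_0,U_1)=0$. Consecutive terms of the list $1,f_2,f_4,f_6,P,A$ share exactly one summand after tensoring with $\kappa$, and other pairs share none. Rescaling the terms one at a time shows that $U$ is independent of $v$ up to isomorphism. For the same reason $U$ is simple.

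For any fork, turning down the upper $\kappa$ leg of $v$ or $v^*$ gives morphisms $\varphi\colon Y_i\kappa\bk\to Y_{1-i}$. Given $x\colon1\to Y_0$, let
\[
x^{(n)}\colon(\kappa\bk)^n\to Y_{n\bmod2}
\]
be $x$ followed by $n$ applications of $\varphi$. Put $x_n=x^{(n)}\circ f_{2n}$.

\begin{lem}\label{lem:expand}
We have $x^{(n)}=x_n+x_{n-2}\circ t_{n-2}+x_{n-4}\circ t_{n-4}+\cdots$, where the $t_j\colon(\kappa\bk)^n\to f_{2j}$ are Temperley--Lieb morphisms invariant under left-right reflection.
\end{lem}

\begin{proof}
A cup on legs $2i-1,2i$ of $x^{(n)}$ gives zero, as the partial trace vanishes. A cup on legs $2i,2i+1$ cancels $v$ against $v^*$, leaving $x^{(n-2)}$ composed with a cap on legs $2i-1,2i$. Since $1-f_{2n}$ is a combination of diagrams with a cup at the top, the expansion follows by induction. The two rules are invariant under reflection, so the reflected $t_j$ also work, and we may take the average.
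\end{proof}

\begin{lem}\label{lem:sub}
If $x\ne0$ and $x_4\circ P=0$, then $Y$ has a subfork $(N_0,N_1)$ with $N_0\cong1+f_4+Q$.
\end{lem}

\begin{proof}
Let $N_-\subset N_0\subset Y_0$ be generated by the images of $x_0,x_2$ and of $x_0,x_2,x_4$ respectively. Let $N\subset Y_1$ be generated by the images of $x_1,x_3$. Then $N_-$, $N_0$, $N$ are quotients of $1+f_4$, of $1+f_4+Q$, and of $f_2+f_6$. By Lemma \ref{lem:expand},
\[
v(N_-\kappa)\subset N\kappa\subset v(N_0\kappa).
\]
Start from $1\subset N_-$. Following the summands $\kappa,f_3,f_5,f_7$ through these inclusions shows in turn that $f_2\subset N$, $f_4\subset N_-$, $f_6\subset N$, and $Q\subset N_0$. Hence $v(N_0\kappa)=N\kappa\oplus z$, where $z\cong B\kappa$ lies in $N^\perp\kappa$.

Turning down $\kappa$ gives a nonzero morphism $z\bk\cong B+Q\to N^\perp$. Restrict the partial trace of $v$ to $Q\subset N_0$ and project it to $N^\perp$. The result is the composite $Q\to z\bk\to N^\perp$, whose first arrow is the mate of the nonzero map $Q\kappa\to z$. This composite is zero, so the image $N'$ of $z\bk$ is isomorphic to $B$. Now $z\subset N'\kappa\cong B\kappa$, so $z=N'\kappa$. Take $N_1=N\oplus N'$.
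\end{proof}

\subsection{The rotational eigenvalue}

\begin{prop}\label{prop:sign}
The fork $f_2U$ is not simple.
\end{prop}

\begin{proof}
Let $x\colon1\to U_0$ be the inclusion, and let $\Psi\colon(\kappa\bk)^5\to f_6$ be the $f_6$ component of $x^{(5)}$. By Fact \ref{fact:EH}, $f_{10}=f_2f_8-f_8-f_6=A+B+f_6+P+Q$. So $\Hom(f_{10},f_6)$ is spanned by $S$ with its two upper right legs turned down. Lemma \ref{lem:expand} then gives
\[
\Psi=\beta S+t,
\]
where $\beta$ is a scalar and $t$ is a Temperley--Lieb morphism invariant under reflection.

Restrict $\Psi$ to $f_8\otimes f_2$, and turn the $f_2$ up on the right. The Temperley--Lieb morphisms $f_8\to f_6\otimes f_2$ are the multiples of the inclusion. So we obtain $\lambda+\beta S\in\End(f_8)$ followed by that inclusion, for some scalar $\lambda$.

Next restrict $\Psi$ to $f_2\otimes f_8$, and turn the $f_2$ up on the left. By symmetry $t$ contributes the same scalar $\lambda$. The box $S$ has now been rotated by two strands, so this time we obtain $\lambda-\beta S$.

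Since $U_0$ does not contain $Q$, we have $x_4\circ Q=0$. Thus $\Psi$ vanishes on $Q\otimes f_2$, that is, $(\lambda+\beta S)Q=0$. As $S=P-Q$, this says $\lambda=\beta$. But then $(\lambda-\beta S)P=0$, so $\Psi$ vanishes on $f_2\otimes P$. The other two components of $x^{(5)}$ vanish there too, since $f_2P$ contains neither $f_2$ nor $A$. Therefore
\[
x^{(5)}\circ(f_2\otimes P)=0.
\]

Let $y\colon1\to f_2U_1$ be obtained from $x_1\colon f_2\to U_1$ by turning its input up on the left. It is nonzero because $v$ is injective. In the fork $(f_2U_1,f_2U_0,1\otimes v^*)$, the last display says that $y_4\circ P=0$. Lemma \ref{lem:sub} gives a nonzero subfork, which is proper because $\dim(1+f_4+Q)<\dim(f_2U_1)$.
\end{proof}

\begin{thm}\label{thm:EH4}
Exactly one module category has fusion graph $\Gamma_4$. With a suitable labelling of its two white leaves,
\begin{equation}\label{eq:u}
u\bar u=1+f_4+P,\quad u'\bar u'=1+f_4+Q,\quad u\bar u'=f_2+f_6+A,\quad u'\bar u=f_2+f_6+B.
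\end{equation}
\end{thm}

\begin{proof}
Let $\mathcal M$ be the module category generated by $U$. A nonzero morphism out of the simple object $U$ is injective, so it is nonzero on $1\subset U_0$. Hence
\begin{equation}\label{eq:cyclic}
\langle U,xU\rangle\le\langle1,xU_0\rangle\qquad\text{for all }x\in\EH_2.
\end{equation}
In other words, $U\bar U\subset1+f_4+P$. By Proposition \ref{prop:sign}, $\langle1+f_2+f_4,U\bar U\rangle=\langle f_2U,f_2U\rangle\ge2$, so $f_4\subset U\bar U$. Thus $(\dim U)^2$ is about $8.0$ or $20.4$. By \eqref{eq:white}, the fusion graph of $\mathcal M$ is $\Gamma_4$.

Conversely, take any module category with graph $\Gamma_4$. The graph shows that $u\bar u$ contains $1,f_2,f_4,f_6$ with multiplicities $1,0,1,0$. What remains has dimension $d^2-1$, so it is $P$ or $Q$. There is a unitary $v\colon\bar u\kappa\to\bar u'\kappa$, so $u\bar u\kappa\cong u\bar u'\kappa$. As $u\bar u'$ does not contain $1$, it is $f_2+f_6+A$ or $f_2+f_6+B$ respectively. The same applies with $u$ and $u'$ exchanged, and $u'\bar u$ is dual to $u\bar u'$. This gives \eqref{eq:u}.

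The partial trace of $v$ lies in $\Hom(\bar u,\bar u')=0$. So $y\mapsto(y\bar u,y\bar u',1\otimes v)$ is a faithful module functor to forks, and it sends $u$ to $U$. The injections $\Hom(u,xu)\to\Hom(U,xU)$ are bijections by \eqref{eq:cyclic}. Therefore the functor is an equivalence onto $\mathcal M$.
\end{proof}

From now on the index $4$ refers to this module category.

\section{Frobenius--Schur indicators and the construction of $\EH_3$}\label{sec:EH3}

\subsection{An object of dimension $[5]$ in $\EH_4$}

By \eqref{eq:u}, $\langle Au,Au\rangle=\langle BA,u\bar u\rangle=1$, and $Bu$ contains $u'$. Comparing with \eqref{eq:dims} gives
\begin{equation}\label{eq:Au}
Au=u_2,\qquad Bu=u'+u_3,\qquad\text{and likewise}\qquad Bu'=u_2,\qquad Au'=u+u_3.
\end{equation}
We also have
\begin{equation}\label{eq:w}
\begin{aligned}
w\bar w=w'\bar w'&=1+f_4+P'+Q', &\qquad w\bar u=w'\bar u&=f_7+\bk B,\\
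w\bar w'=w'\bar w&=f_2+f_6+P', & w\bar u'=w'\bar u'&=f_7+\bk A.
\end{aligned}
\end{equation}
Indeed, the multiplicities of $f_0,\dots,f_7$ are read from the graph. The rest is determined by dimension, apart from the choice between $\bk A$ and $\bk B$. That choice is made by \eqref{eq:Au}, since $\kappa w=\kappa w'=u_3$.

\begin{lem}\label{lem:G}
There are distinct self-dual simple objects $1,G,J,K,K',L$ in $\EH_4$ with
\[
\bar uu=1+K+K',\quad \bar uu'=G+L,\quad \bar ww=1+J+K+L,\quad \bar w'w'=1+J+K'+L.
\]
Moreover $\langle G,\bar ww'\rangle=1$ and $\dim G=[5]$.
\end{lem}

\begin{proof}
Frobenius reciprocity gives $\langle\bar xy,\bar x'y'\rangle=\langle x'\bar x,y'\bar y\rangle$. So \eqref{eq:u} and \eqref{eq:w} determine the following inner products.
\[
\begin{array}{c|ccccc}
&\bar uu&\bar uu'&\bar ww&\bar w'w'&\bar ww'\\\hline
\bar uu&3&0&2&2&2\\
\bar uu'&0&2&1&1&1\\
\bar ww&2&1&4&3&1\\
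\bar w'w'&2&1&3&4&1
\end{array}
\]
They also give $\langle\bar uu',\bar u'u\rangle=2$, so all four row labels are self-dual. We can therefore write $\bar uu$, $\bar uu'$ and $\bar ww$ as stated. Their summands are self-dual, since duality preserves the intersection of any two of them. In the same way, $\bar w'w'$ consists of $1$, one of $K,K'$, one of $G,L$, and a further self-dual simple object.

As the type is $(1,0,2)$, the fusion ring of $\EH_4$ is noncommutative of rank $3+1+4=8$. So at most six simple objects are self-dual, and the further summand is $J$. Since $\langle\bar ww,\bar w'w'\rangle=3$, the object $\bar w'w'$ is $1+J+K'+L$ or $1+J+K+G$. The latter would give $\dim G=\dim L$, but their sum $2d^2-2d+1$ is not divisible by $2$ in $\bbZ[d]$. This proves the four decompositions. If $\bar ww'$ contained $L$, then by the last column it would contain neither $K$ nor $K'$, contradicting $\langle\bar uu,\bar ww'\rangle=2$. So it contains $G$ once.

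The decompositions give $\dim K=\dim K'=d^2-d$. In the coordinates of Section \ref{sec:comb}, it follows that
\[
\dim G+\dim L=(1,-1,2),\qquad \dim L+\dim J=(0,1,2).
\]
For $x=G$ or $L$, write $ux=u'+iu_1+ku_2+ju_3$. By \eqref{eq:Au} and self-duality, $k=\langle ux,Au\rangle=\langle Bu,ux\rangle=1+j$. Hence $\dim x=(2+j-2i,\ j-1,\ i)$. Lemma \ref{lem:bound} excludes $i=0$. Comparing with the first sum, both objects have $i=1$, and their dimensions are $(0,-1,1)$ and $(1,0,1)$ in some order. If $\dim L=(0,-1,1)$, then $\dim J=(0,2,1)$, which Lemma \ref{lem:bound} also excludes. So $\dim G=(0,-1,1)=[5]$.
\end{proof}

For $x\in\EH_k$, the Frobenius--Schur indicator $\nu_n(x)$ is the trace of the rotation on $\Hom(1,x^n)$ \cite{NS}.

\begin{lem}\label{lem:FS}
We have $\langle G^2,G\rangle=1$, $\langle G^2,G^2\rangle=6$, $\nu_2(G)=\nu_3(G)=1$, and $\nu_4(G)=2$.
\end{lem}

\begin{proof}
All of this holds for $f_4\in\EH_2$, since $f_4^2=1+f_2+f_4+f_6+P+Q$. Only $\nu_4$ needs comment. The space $\Hom(1,f_4^4)$ has a basis consisting of $S$ and five Temperley--Lieb diagrams, in which adjacent legs are joined alternately by $j$ and $4-j$ strands. Rotation fixes $S$ and exchanges $j$ with $4-j$, so its trace is $2$. We now compare $G$ with $f_4$.

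In $\bigoplus\alpha_j$, the object $f_4$ acts on a three dimensional space with eigenvalues $-1,-1,1$. The object $G$ also acts on a three dimensional space, self-adjointly and with integral characteristic polynomial. Applying \eqref{eq:trace} to $G$ and $G^2$ shows that its eigenvalues have the same sum and sum of squares as those of $f_4$. So they are the roots of $x^3+x^2-x-k$ for an integer $k$, and $k\in\{0,1\}$ because the roots are real. The sum of their cubes is $3k-4$, which is $-1$ modulo $5$ by \eqref{eq:trace}. Hence $k=1$, and the eigenvalues are $-1,-1,1$. Now \eqref{eq:trace} gives $\langle G^n,1\rangle=\langle f_4^n,1\rangle$ for all $n$.

The function $\nu_n$ is additive: $\Hom(1,(x+y)^n)$ is a sum over words in $x$ and $y$, and only the constant words contribute to the trace. For $x\in\EH_{kl}$ and $y\in\EH_{lk}$, rotating one leg gives an isomorphism $\Hom(1,(xy)^n)\cong\Hom(1,(yx)^n)$ which intertwines the rotations. So $\nu_n(xy)=\nu_n(yx)$. Extended by zero off the diagonal, $\nu_n$ is thus a trace on the ring $R$ for the indices $1,2,4$.

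It is therefore a combination of the six irreducible characters. Let $c_j$ be the coefficient of $\alpha_j$. Since $\nu_n(1_1)=\nu_n(1_2)=\nu_n(1_4)$, we have
\[
c_1+c_2+c_3=2c_1+c_2=c_1+2c_3.
\]
So $c_1=c_2=c_3$, and $\nu_n(x)$ depends only on $\dim x$ and $\chi(x)$. These agree for $G$ and $f_4$.
\end{proof}

\subsection{The algebra $1+G$}

Let $x$ be a simple object with $\dim x>1$, $\langle x^2,x\rangle=1$, and $\nu_2(x)=\nu_3(x)=1$. Then $x$ is symmetrically self-dual and has a rotationally invariant trivalent vertex $T$, which we scale so that the bigon is the identity. Let $F$ be the rotation of $\End(x^2)$ by one leg; it is unitary for the trace inner product. Let $E=F(\id)$ be the cup-cap. Let $I$ be the projection onto $x$, drawn with two copies of $T$, and let $H=F(I)$.

\begin{lem}\label{lem:IH}
Up to isomorphism, $1+x$ has at most one separable algebra structure. It has one if $I-H$ is a multiple of $\id-E$.
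\end{lem}

\begin{proof}
By Fact \ref{fact:unitary}, separability means that the component $x^2\to1$ of the product is nonzero. We may rescale $x$ so that it is the cap. The component $x^2\to x$ is $\lambda T$ for some $\lambda$. Associativity holds on $x^3\to1$ by rotational invariance, and on $x^3\to x$ it reads
\[
\lambda^2(I-H)=\id-E.
\]
As $\id\ne E$, this determines $\lambda^2$, and the automorphism $-1$ of $x$ changes the sign of $\lambda$. On the summand $1\subset x^2$, $I-H$ acts by $-1$. So if $I-H$ is a multiple of $\id-E$, it is a nonzero multiple, and a solution $\lambda$ exists.
\end{proof}

\begin{prop}\label{prop:IH}
The object $1+G$ is a separable algebra.
\end{prop}

\begin{proof}
The rotation $F$ of $\End(G^2)$ satisfies $F^4=1$ and has trace $2$ on a space of dimension $6$. So its $(-1)$-eigenspace $W$ has dimension at most $2$. It contains $\id-E$ and $I-H$. We will find a nonzero $y\in W$ orthogonal to both, which forces them to be proportional.

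Choose isometries $i\colon G\to\bar uu'$ and $j\colon G\to\bar ww'$, with conjugates $\bar\imath\colon G\to\bar u'u$ and $\bar\jmath\colon G\to\bar w'w$. Define
\[
\mu_u\colon G^2\xrightarrow{i\otimes\bar\imath}\bar uu'\bar u'u\xrightarrow{\mathrm{cap}}\bar uu,
\qquad
\mu_w\colon G^2\xrightarrow{j\otimes\bar\jmath}\bar ww'\bar w'w\xrightarrow{\mathrm{cap}}\bar ww.
\]

We claim that the image of $\mu_w$ contains $K$. Read sideways, the nonzero box $ji^*\colon\bar uu'\to\bar ww'$ is a morphism $V$ from $w\bar u=f_7+\bk B$ to $w'\bar u'=f_7+\bk A$. So $V$ is supported on $f_7$. The diagram $\mu_w\mu_u^*$ consists of $ji^*$ and its mirror image, side by side and joined along $u'$ and $w'$. Read sideways it is $V^*V\in\End(w\bar u)$, a nonzero multiple of the projection onto $f_7$. If $\mu_w$ missed $K$, then $\mu_w\mu_u^*$ would factor through $1$, the only other common summand of $\bar uu$ and $\bar ww$. It would then be a multiple of a cup-cap, which read sideways is the identity of $w\bar u$. This is a contradiction, and the claim follows.

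Put $s=\mu_w^*\mu_w\in\End(G^2)$. Since $\Hom(G,\bar ww')$ is one dimensional, $s$ is a multiple of a square with a $G$ leg at each corner, corners alternately $j$ and $\bar\jmath$, and sides alternately $w$ and $w'$. Hence $F^2s=s$, and $y=s-Fs$ lies in $W$. The morphism $s$ factors through $\bar ww$, and $Fs$ factors through $\bar w'w'$.

By the claim, $s$ is nonzero on $K$, while $Fs$ vanishes on $K$ by Lemma \ref{lem:G}. So $y\ne0$. Neither $\bar ww$ nor $\bar w'w'$ contains $G$, so $y$ is orthogonal to $I$. As $Fy=-y$, it is orthogonal to $H$ as well. Finally, closing up $s$ in either direction and removing two bigons gives
\[
\tr(s)=\frac{(\dim G)^2}{\dim w'}=\frac{(\dim G)^2}{\dim w}=\tr(Es).
\]
So $s$ is orthogonal to $\id-E$, and hence so are $Fs$ and $y$. Now apply Lemma \ref{lem:IH}.
\end{proof}

\begin{thm}\label{thm:EH3}
Exactly one module category has fusion graph $\Gamma_3$.
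\end{thm}

\begin{proof}
Put $\Lambda=1+[5]=r(r-1)$. From \eqref{eq:dims} one checks that $\Lambda(\dim u)^2=r^2(\dim\xi)^2\approx163.4$.

By Proposition \ref{prop:IH}, there are an index $k$ and a simple object $\eta\in\EH_{4k}$ with $\eta\bar\eta=1+G$. The object $u\eta$ is simple, since $\langle\bar uu,1+G\rangle=1$. It is a white vertex of squared dimension $\Lambda(\dim u)^2$, so by \eqref{eq:white} the fusion graph is $\Gamma_3$.

Conversely, let $k$ be any index with graph $\Gamma_3$. It suffices to find $\eta\in\EH_{4k}$ with $\eta\bar\eta=1+G$. Indeed, this algebra determines the module category, and it is unique by Lemma \ref{lem:IH}.

Let $\eta\in\EH_{4k}$ be simple, and write $\dim\eta=t\sqrt\Lambda$. Then $\dim(u\eta)=rt\dim\xi$, so $rt\in\bbZ[d]$ by \eqref{eq:dims}. Also $\Lambda t^2=(r-1)(rt)^2/r$ lies in $\bbZ[d]$ by Lemma \ref{lem:trace}. The element $r$ has norm $-5$, so it is prime, and therefore $t\in\bbZ[d]$. For $t=i+jd+l(d^2-2d)$, Lemma \ref{lem:bound} reads
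\[
\tau(\Lambda t^2)=3i^2+2ij+2j^2+5l^2\le5.
\]
So $t$ is $1$, $d$, $d-1$, or $d^2-2d$, and $t^2$ is $1$, $d^2$, $d^2-2d+1$, or $3d^2-d$. Over all simple objects these squares sum to $D/\Lambda=6d^2-3d+2$. If $t=1$ never occurred, the constant term would force $t=d-1$ to occur twice, and the coefficient of $d$ would be at most $-4$. So some $\eta$ has $t=1$.

For this $\eta$, both $u\eta$ and $u'\eta$ have dimension $r\dim\xi$. Of the numbers $1,r,d,d-1$ in \eqref{eq:dims}, only $r$ involves $d^2$, so $u\eta=u'\eta=\xi'$. Thus $\langle G+L,\eta\bar\eta\rangle=\langle u'\eta,u\eta\rangle=1$. Since $\eta\bar\eta$ has dimension $1+[5]$ and $\dim L=[7]$, we conclude that $\eta\bar\eta=1+G$.
\end{proof}

This completes the proof of Theorem \ref{thm:Modules}. We let the index $3$ refer to the module category with graph $\Gamma_3$.

\section{The Brauer--Picard groupoid}\label{sec:BP}

\begin{lem}\label{lem:Aut}
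Every tensor autoequivalence $\Phi$ of $\EH_1$ is isomorphic to the identity.
\end{lem}

\begin{proof}
The simple objects of $\EH_1$ have distinct dimensions, so $\Phi$ fixes each of them. By Lemma \ref{lem:IH} there is an isomorphism of algebras $\Phi(X)\cong X$, where $X=\bk\kappa=1+f_2$. Use it to let $\Phi$ act on the spaces $\Hom(X^p,X^q)$. This action fixes the unit and the multiplication. It therefore fixes the counit and the comultiplication, and so all Temperley--Lieb diagrams. It then fixes $P'$ and $Q'$, the two summands of $f_8$.

The one-strand rotation of $S$ is an endomorphism of $f_8\in\EH_1$, so it is a combination of $P'$ and $Q'$. It generates the planar algebra. Hence $\Phi$ fixes every morphism between powers of $X$. As $X$ generates $\EH_1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By Theorems \ref{thm:Graphs} and \ref{thm:Modules}, $\EH_2$ has exactly four module categories. So the same is true of $\EH_1$, and they are the $\EH_{1k}$ for $1\le k\le4$. By Fact \ref{fact:Morita}, every fusion category in the Morita equivalence class is one of their duals $\EH_k$.

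The rank of $\EH_k$ is $3+a^2+b^2+c^2$, which is $6$ for $k=1$ and $8$ otherwise. So a Morita autoequivalence of $\EH_1$ is the regular module on the left. By Fact \ref{fact:Morita} and Lemma \ref{lem:Aut} it is trivial. Since Morita equivalences form a groupoid, there is exactly one between any two categories in the class.

Finally, suppose that $\EH_k$ and $\EH_l$ are tensor equivalent. Then $\EH_{1k}$ and $\EH_{1l}$ are both Morita equivalences between $\EH_1$ and $\EH_k$, so they are equivalent. In particular they are equivalent as left module categories, and $k=l$.
\end{proof}

\end{document}
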